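\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\AAA{{\mathbf A}}
\def\PP{{\mathbf P}}
\def\cC{\mathcal{C}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\def\frq{\mathfrak{q}}
\def\frA{\mathfrak{A}}
\def\frC{\mathfrak{C}}
\def\frD{\mathfrak{D}}
\def\frQ{\mathfrak{Q}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

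\begin{document}

\title[A sharp finiteness bound]{A sharp finiteness bound for graded sequences of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}.
Primary 14F18; Secondary 14B05, 13A18, 13H15.}

\begin{abstract}
Let $(\fra_m)_{m\geq 1}$ be a graded sequence of ideals with finite log canonical threshold on
a smooth $n$-dimensional variety. Jonsson and Musta\c{t}\u{a} proved that if $E_m$ computes the
log canonical threshold of $\fra_m$ and has log discrepancy at most $M$, then the $E_m$ form a
finite set. We find the optimal bound for the size of this set near a point. After finitely
many $m$ are discarded, the number of divisors $E_m$ whose center contains a given point is at
most the number of primitive vectors in $\ZZ_{\geq 0}^n$ with coordinate sum at most $M$.
Equality is attained by the powers of $(x_1\cdots x_n)$.
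\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout this paper, $k$ is an algebraically closed field of characteristic zero and $X$ is a
smooth $k$-variety of dimension $n$. We consider graded sequences of ideals
$\fra_\bullet=(\fra_m)_{m\geq 1}$ on $X$. Thus $\fra_\ell\fra_m\subseteq\fra_{\ell+m}$ for all
$\ell$ and $m$, and not all $\fra_m$ are zero. The singularities of such a sequence are measured
by its log canonical threshold
$$\lct(\fra_\bullet)=\sup_{\fra_m\neq (0)}m\cdot\lct(\fra_m).$$
Each $\lct(\fra_m)$ is computed by a divisor $E_m$ over $X$, and one would like to know how much
these divisors can vary.

Answering a question of P\u{a}un, Jonsson and Musta\c{t}\u{a} \cite[Theorem~A]{JM1} showed that
if $\lct(\fra_\bullet)<\infty$ and the log discrepancies $A(\ord_{E_m})$ are bounded, then there
are only finitely many distinct $E_m$. Their argument is by contradiction and gives no estimate
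for the number. Later work has described the individual valuations that compute
$\lct(\fra_\bullet)$. Xu \cite{Xu} proved that one of them is quasi-monomial, and Bao, Guan, Mi,
Sun, Yuan and Zhou \cite{BGMSYZ} proved that all of them are, as conjectured in \cite{JM2}. The
closest counting result that we know concerns centers: a log canonical pair has at most
$\binom{n}{d}$ log canonical centers of dimension $d$ through a smooth point (see Helmke
\cite{Hel} and Schwede--Tucker \cite{ST}). It does not control the number of divisors over each
center.

Our main result is the optimal quantitative form of the theorem of Jonsson and
Musta\c{t}\u{a}. For a positive integer $M$, put
$$P_n(M):=\#\{a\in\ZZ_{\geq 0}^n\mid \gcd(a_1,\ldots,a_n)=1,\ a_1+\cdots+a_n\leq M\}
<\binom{M+n}{n}.$$

\medskip
\noindent{\bf Theorem A}.
Suppose that $\lct(\fra_\bullet)<\infty$ and that, for every $m$ in a set
$I\subseteq\ZZ_{>0}$, the divisor $E_m$ computes $\lct(\fra_m)$ and satisfies
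$A(\ord_{E_m})\leq M$. Then there is $m_0$ such that for every point $x\in X$ we have
$$\#\{E_m\mid m\in I,\ m\geq m_0,\ x\in c_X(E_m)\}\leq P_n(M),$$
where $c_X(E)$ is the center of $E$. The same bound holds for the set of all divisors $E$ that
compute $\lct(\fra_\bullet)$ and satisfy $A(\ord_E)\leq M$ and $x\in c_X(E)$.
\medskip

The bound does not depend on $X$ or on $\fra_\bullet$, and to our knowledge it is new even for
the powers of one ideal. It is attained for all $n$ and $M$: take $\fra_m=(x_1\cdots x_n)^m$ on
$\AAA^n$, and let $E_m$ run periodically through the toric divisors of log discrepancy at most
$M$. No uniform bound exists without the restrictions $m\geq m_0$ and $x\in c_X(E_m)$
(Example~\ref{ex_restrictions}). On projective space, the second restriction can be traded for a
bound on degrees.

\medskip
\noindent{\bf Corollary B}.
In Theorem~A, let $X=\PP^n$, and suppose that $\fra_m\otimes\cO(\ell m)$ is globally generated
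for all $m$. Let $\mu\geq\max\{n+1,\ell\cdot\lct(\fra_\bullet)\}$ be an integer. Then the total
number of divisors $E_m$ with $m\geq m_0$ is at most the number of primitive vectors in
$\ZZ_{\geq 0}^{\mu}$ having at most $n$ nonzero entries and coordinate sum at most $M$. This
bound is attained by the powers of the ideal of $\mu$ general hyperplanes.
\medskip

As in \cite{JM1}, we also treat the higher jumping numbers $\lct^{\frq}(\fra_\bullet)$; see
Theorem~\ref{main}. We obtain the optimal bound for ideals $\frq$ that contain a given power of
the maximal ideal at $x$. For arbitrary $\frq$ we show that no such bound is possible, and we
give instead an explicit bound, which we do not claim to be optimal, for the number of divisors
with a given center. We also weaken the hypothesis that $E_m$ computes the jumping number of
$\fra_m$: finiteness survives an error in the log discrepancy that stays below $1$ in the limit,
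and fails for an error equal to $1$.

Let us outline the proof. To a divisorial valuation $v$ we attach its \emph{type}, a vector
$a=(a_1\leq\cdots\leq a_n)$ with sum $A(v)$. Its entries are the orders of the elementary
divisors of the logarithmic Jacobian matrix. For a monomial valuation they are the weights, in
increasing order. Theorem~A follows from a bound for each type.

\medskip
\noindent{\bf Theorem C}.
Suppose that $\lct(\fra_\bullet)<\infty$, and let $x\in X$. The number of divisorial valuations
of type $a$ that compute $\lct(\fra_\bullet)$ and whose center contains $x$ is at most the number
of distinct rearrangements of $(a_1,\ldots,a_n)$. In particular, it is at most $n!$.
\medskip

Write $B_j(v)=a_1+\cdots+a_j$, and let $S$ be a finite set of valuations computing
$\lct(\fra_\bullet)$. It is easy to see that if $u\geq\min_{v\in S}v$ on $\cO_X$, then
$A(u)\geq\min_{v\in S}A(v)$. The key point is that the same holds with $A=B_n$ replaced by any
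$B_j$ (Theorem~\ref{key}). When the elements of $S$ have the same type, we use these $n$
inequalities twice to estimate a mixed multiplicity of valuation ideals of $S$. On general linear
sections through $x$ they give an upper bound. Near each $v\in S$ they give a lower bound for
the contribution of $v$. Comparing the two bounds proves Theorem~C.

Several ingredients come from elsewhere. Theorem~\ref{key} is proved with Viehweg's fiber product
trick \cite{Vie}, and it was suggested by the positivity of relative Bergman kernels due to
Berndtsson and P\u{a}un \cite{BP}. The upper bound is a mixed version of an inequality of Hickel
\cite{Hic}. The $B_j$ are the orders of the logarithmic Fitting ideals of \cite{BBGM}, and the
order of a differential form that we use is a case of Temkin's K\"ahler seminorm \cite{Tem}. For
other recent uses of the mixed multiplicities of a valuation, see Baily \cite{Bai} and the work
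of Pham discussed there.

Section~\ref{prelim} fixes the notation and introduces the type. We prove the inequality for the
$B_j$ in \S\ref{inequality}, the general form of Theorem~C in \S\ref{counting}, and the general
form of Theorem~A, together with Corollary~B, in \S\ref{the_main_result}.

\section{Jumping numbers and the type of a valuation}\label{prelim}

Let $K$ be a finitely generated field over $k$. A \emph{divisorial valuation} of $K$ is a
positive rational multiple $v$ of $\ord_E$, where $E$ is a prime divisor on a normal model of
$K$. Equivalently, $v$ is a nontrivial $\QQ$-valued valuation of $K/k$ whose residue field
$\kappa(v)$ has transcendence degree one less than $K$. We write $\cO_v$ for the valuation ring.
The restriction of $v$ to a subfield containing $k$ is divisorial or trivial. If $K=k(X)$ and $v$
has a center $c_X(v)$ on $X$, we say that $v$ is \emph{over} $X$. Centers are regarded as closed
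subvarieties. The log discrepancy $A(\ord_E)=1+\ord_E(K_{Y/X})$, for $E$ on a smooth model
$Y\to X$, is extended by homogeneity, and it is $0$ for the trivial valuation.

We use the basic theory of multiplier ideals from \cite[Chapters 9 and 11]{Laz}, also on
localizations of smooth varieties. A function $g$ lies in $\cJ(\fra^\gamma)$ if and only if
$A(v)+v(g)>\gamma\, v(\fra)$ for all divisorial $v$. For a nonzero ideal $\frq$, the jumping
number $\lct^{\frq}(\fra)$ is the least $\gamma$ with $\frq\not\subseteq\cJ(\fra^\gamma)$. For a
graded sequence we have (see \cite[\S 2]{JM1})
\begin{equation}\label{eq_lct}
\lct^{\frq}(\fra_\bullet):=\sup_m m\cdot\lct^{\frq}(\fra_m)
=\inf_v\frac{A(v)+v(\frq)}{v(\fra_\bullet)}.
\end{equation}
Here $v(\fra_\bullet)=\inf_m v(\fra_m)/m=\lim_m v(\fra_m)/m$, the index $m$ runs over those with
$\fra_m\neq(0)$, and $v$ runs over the divisorial valuations over $X$. A valuation that achieves
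the infimum \emph{computes} $\lct^{\frq}(\fra_\bullet)$. For $\frq=\cO_X$ we get the log
canonical threshold.

If $\frc_\bullet$ is a graded sequence of nonzero ideals, then
$\frc_m\subseteq\cJ(\frc_\bullet^m)$, and every divisorial $u$ satisfies
\begin{equation}\label{eq_asymptotic}
m\cdot u(\frc_\bullet)-A(u)<u(\cJ(\frc_\bullet^m))\leq m\cdot u(\frc_\bullet).
\end{equation}
The first inequality follows from the definition. The second follows, as in \cite{ELS}, from the
subadditivity inclusions $\frc_{m\ell}\subseteq\cJ(\frc_\bullet^m)^\ell$.

\begin{lemma}\label{generation}
Let $\pi\colon Y\to W$ be a projective birational morphism of smooth varieties with fibers of
dimension at most $r$, let $\cL$ be $\pi$-very ample, and let $\fra$ be a nonzero ideal on $W$.
Then $\cJ((\fra\cO_Y)^\gamma)\otimes\cO_Y(K_{Y/W})\otimes\cL^r$ is $\pi$-globally generated for
every rational $\gamma>0$.
\end{lemma}

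\begin{proof}
By relative Castelnuovo--Mumford regularity, it is enough to show that $R^i\pi_*$ of the twist by
$\cL^{-i}$ vanishes for $i>0$. For $i>r$ this holds for dimension reasons. For $i\leq r$ it is
relative Nadel vanishing, since $\fra\cO_Y$ is $\pi$-globally generated, $\cL^{r-i}$ is
$\pi$-nef, and $\pi$ is birational.
\end{proof}

We turn to differential forms, always taken over $k$. For a divisorial or trivial valuation $v$
of $K$, let $\Lambda_v\subseteq\Omega_K$ be the $\cO_v$-module generated by the forms
$\dlog f=df/f$. If $v$ is a multiple of $\ord_E$, this is the stalk of $\Omega_Y(\log E)$ at the
generic point of $E$, and we have the residue sequence
$$0\to\Omega_{\kappa(v)}\to\Lambda_v\otimes\kappa(v)\to\kappa(v)\to 0,$$
in which $\dlog f$ has residue $\ord_E(f)$. We call $y_1,\ldots,y_n\in K^*$ a
\emph{logarithmic basis} for $v$ if the $\dlog y_i$ form a basis of $\Lambda_v$. Since the
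characteristic is zero, we get one by lifting a transcendence basis of $\kappa(v)$ and adding, if
$v$ is nontrivial, any element of nonzero value.

For $\omega\in\Omega^j_K$, let $v(\omega)$ be the least value of a coefficient of $\omega$ in a
basis of $\bigwedge^j\Lambda_v$. Then $v(\omega\wedge\omega')\geq v(\omega)+v(\omega')$, and
$v(df)\geq v(f)$, with equality if $v(f)\neq 0$. The above description shows that a logarithmic
basis for the restriction of $v$ to a subfield extends to one for $v$. Hence $v(\omega)$ can be
computed in any subfield over which $\omega$ is defined.

\begin{lemma}\label{homogeneous}
Let $\nu$ be a divisorial valuation of $K$, let $z_1,\ldots,z_l$ be units of $\cO_\nu$, and let
$y_1,\ldots,y_i$ have the same value $e\neq 0$. If the residues of
$z_1,\ldots,z_l,y_2/y_1,\ldots,y_i/y_1$ are algebraically independent over $k$, then
$$\nu(dz_1\wedge\cdots\wedge dz_l\wedge dy_1\wedge\cdots\wedge dy_i)=ie.$$
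\end{lemma}

\begin{proof}
The elements $z_1,\ldots,z_l,y_1,y_2/y_1,\ldots,y_i/y_1$ are part of a logarithmic basis. Our
form is the wedge product of their logarithmic differentials, multiplied by
$z_1\cdots z_ly_1\cdots y_i$.
\end{proof}

Let now $v$ be a divisorial valuation over $X$, with center $Z$. The \emph{type} of $v$ is the
vector $a=(a_1\leq\cdots\leq a_n)$ of the values of the elementary divisors of the inclusion
$\Omega_X\otimes\cO_v\subseteq\Lambda_v$. In other words,
$$B_j(v):=a_1+\cdots+a_j=\min\{v(\omega)\mid\omega\in\Omega_X^j\otimes\cO_{X,Z}\}.$$
In particular $B_n(v)=A(v)$. Modulo the maximal ideal of $\cO_v$, the image of $\Omega_X$ spans
$\Omega_{k(Z)}\otimes\kappa(v)$, so exactly $\dim Z$ of the $a_i$ are zero. If $Z$ is a closed
point $x$, then $a_1=v(\frm_x)$.

Finally, we recall some facts on the mixed multiplicity $e(\frb_1,\ldots,\frb_c;R)$ of ideals
that are primary to the maximal ideal of a $c$-dimensional regular local ring $R$, essentially of
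finite type over $k$. In each argument it is additive for products, it depends only on the
integral closure, and it does not increase when the ideal grows. By theorems of
Risler--Teissier and Rees (see \cite[\S\S 17.4--17.5]{HS}),
\begin{equation}\label{eq_min}
e(\frb_1,\ldots,\frb_c;R)=\min\{{\rm length}\,R/(g_1,\ldots,g_c)\mid g_i\in\frb_i\}.
\end{equation}
Let $\widetilde R$ be the localization of $R[t]$ at $(\frm_R,t)$, and let
$\frD_1,\ldots,\frD_c$ be primary to its maximal ideal. If $Y\to\Spec\widetilde R$ is projective
and birational, with $Y$ regular and all $L_i=\frD_i\cO_Y$ invertible, then the polarization of
Rees's degree formula \cite{Ree} reads
\begin{equation}\label{eq_Rees}
e(\frD_1,\ldots,\frD_c;\widetilde R/(t))=\sum_F\ord_F(t)\cdot(L_1\cdots L_c\cdot F).
\end{equation}
Here $F$ runs over the prime divisors in the closed fiber, and intersection numbers are taken
over the residue field of $R$. All terms are nonnegative, since the $L_i$ are globally generated.

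\section{An inequality for valuation ideals}\label{inequality}

From now on $\fra_\bullet$ is a graded sequence and $\frq$ is a nonzero ideal on $X$, such that
$\lambda:=\lct^{\frq}(\fra_\bullet)$ is finite.

\begin{theorem}\label{key}
Let $1\leq j\leq n$, and let $S$ be a finite set of divisorial valuations that compute $\lambda$
and have $B_j(v)>0$. Consider the graded sequence
$$\frc_m=\{g\in\cO_X\mid v(g)\geq m(B_j(v)+v(\frq))\ \text{for all}\ v\in S\}.$$
Then every divisorial valuation $u$ over $X$ satisfies
\begin{equation}\label{eq_key}
u(\frc_\bullet)\leq B_j(u)+u(\frq).
\end{equation}
Moreover, there is a positive integer $C$ such that $u(\frc_m)\leq (m+C)(B_j(u)+u(\frq))$ for
all $m$ and $u$.
\end{theorem}

We first study log discrepancies on fiber products. Suppose that $X$ is affine, with \'etale
coordinates $x_1,\ldots,x_n$. The first $j$ of them give a smooth morphism $X\to T=\AAA^j$. Put
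$\omega=dx_1\wedge\cdots\wedge dx_j$. Let $X^{(m)}$ be the connected component of the $m$-fold
product $X\times_T\cdots\times_TX$ that contains the diagonal. It is smooth over $T$. We denote
by $\iota\colon X\to X^{(m)}$ the diagonal and by $p_i\colon X^{(m)}\to X$ the projections.

\begin{lemma}\label{fiber_product}
For a divisorial valuation $V$ over $X^{(m)}$, put $v_i=V\circ p_i^*$. Then
\begin{equation}\label{eq_product}
A(V)+(m-1)V(\omega)\geq\sum_{i=1}^mA(v_i).
\end{equation}
Given a divisorial valuation $v$ over $X$, there is such a $V$ with all $v_i=v$, with equality in
\eqref{eq_product}, and with $V(g)\leq v(\iota^*g)$ for all $g\in\cO(X^{(m)})$.
\end{lemma}

\begin{proof}
Choose a logarithmic basis $y_1,\ldots,y_j$ for the restriction of $V$ to $k(T)$. For each $i$,
complete it by elements $y_{i,j+1},\ldots,y_{i,n}$ to a logarithmic basis for $v_i$. Put
$\omega_0=\dlog y_1\wedge\cdots\wedge\dlog y_j$ and $\eta=dx_{j+1}\wedge\cdots\wedge dx_n$, and
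write
$$\omega=f\omega_0,\qquad
\omega_0\wedge\eta=g_i\,\omega_0\wedge\dlog y_{i,j+1}\wedge\cdots\wedge\dlog y_{i,n}.$$
Then $V(f)=V(\omega)$ and $v_i(g_i)=A(v_i)-V(\omega)$. The canonical bundle of $X^{(m)}$ is
generated by
$$\omega\wedge p_1^*\eta\wedge\cdots\wedge p_m^*\eta=f\cdot p_1^*g_1\cdots p_m^*g_m\cdot\Theta,$$
where $\Theta$ is the wedge product of $\omega_0$ and all the $\dlog p_i^*y_{i,h}$. Since
$V(\Theta)\geq 0$, we get \eqref{eq_product}, with equality if $V(\Theta)=0$.

For the second assertion, let $K=k(X)$, and take a logarithmic basis $y_1,\ldots,y_n$ for $v$
that extends one for its restriction to $k(T)$. Let $\xi_1,\ldots,\xi_n$ be the derivations of
$K$ dual to the $\dlog y_h$. They commute and satisfy $v(\xi_hg)\geq v(g)$, and those with $h>j$
vanish on $k(T)$. Take variables $\sigma=(\sigma_{ih})$, for $2\leq i\leq m$ and $j<h\leq n$.
The inclusion $K\to K[[\sigma]]$ and the $m-1$ homomorphisms
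$\exp(\sum_{h>j}\sigma_{ih}\xi_h)\colon K\to K[[\sigma]]$ agree on $k(T)$, so they define a map
$\cO(X^{(m)})\to K[[\sigma]]$. This map identifies $K[[\sigma]]$ with the completed local ring at
the generic point of the diagonal, because $p_i^*y_h/p_1^*y_h$ goes to $\exp(\sigma_{ih})$. In
particular it is injective. Its image lies in $\cO_v[[\sigma]]$.

Let $V(g)$ be the least value under $v$ of a coefficient of the series of $g$. This is a
valuation with $V\circ p_i^*=v$. As the constant term of the series is $\iota^*g$, we have
$V(g)\leq v(\iota^*g)$. The residues $\exp(\sigma_{ih})$ of the $p_i^*y_h/p_1^*y_h$ are
algebraically independent over $\kappa(v)$. Therefore $V$ is divisorial, and these quotients
together with $p_1^*y_1,\ldots,p_1^*y_n$ form a logarithmic basis for $V$. Taking $y_{i,h}=y_h$
above, we get $V(\Theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Put $\beta_v=B_j(v)+v(\frq)$ for $v\in S$, and fix $0<\epsilon<1$. Choose $\ell$ and a rational
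$\gamma<\lct^{\frq}(\fra_\ell)$ with $\gamma\ell$ so close to $\lambda$ that $\fra=\fra_\ell$
satisfies
\begin{equation}\label{eq_choice}
\frq\subseteq\cJ(\fra^\gamma)\quad\text{and}\quad
\gamma\, v(\fra)\geq A(v)+v(\frq)-\epsilon\beta_v\ \text{ for all }v\in S.
\end{equation}
We replace $X$ by a neighborhood of the generic point of $c_X(u)$, and discard the $v\in S$ whose
center misses it. We may then assume that we are in the setting of Lemma~\ref{fiber_product},
with the coordinates ordered so that $u(\omega)=B_j(u)$. On $X^{(m)}$ consider the products
$\frA$ and $\frQ$ of the $m$ pull-backs of $\fra$ and of $\frq$, and let $\frb_m$ be the
restriction of $\cJ(\frA^\gamma)$ to the diagonal.

We first bound $v(\frb_m)$ from below for $v\in S$. With $V$ as in the second part of the lemma,
\eqref{eq_choice} gives
\begin{align*}
v(\frb_m)\geq V(\cJ(\frA^\gamma))&>\gamma\, V(\frA)-A(V)\\
&=m(\gamma\, v(\fra)-A(v))+(m-1)v(\omega)\geq(m-1-m\epsilon)\beta_v.
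\end{align*}
Hence, for large $m$,
\begin{equation}\label{eq_below}
\frb_m\subseteq\frc_{\lfloor m(1-\epsilon)\rfloor-1}.
\end{equation}

Next we bound $u(\frb_m)$ from above. Let $w$ be the restriction of $u$ to $k(T)$, and choose
$f\in\cO_w$ with $w(f)=w(\omega)$. Take a projective birational morphism $T'\to T$, with $T'$
smooth, such that $\cO_w$ is a local ring of $T'$. Take also an effective divisor $H$ on $T'$
with $-H$ very ample over $T$. These choices do not depend on $m$. The variety
$Y=X^{(m)}\times_TT'$ is smooth, and $\pi\colon Y\to X^{(m)}$ is birational, with fibers of
dimension at most $j$. Put $\cJ'=\cJ((\frA\cO_Y)^\gamma)$. By Lemma~\ref{generation}, the sheaf
$\cJ'(K_{Y/X^{(m)}}-jH)$ is $\pi$-globally generated. Its push-forward is contained in
$\pi_*\cJ'(K_{Y/X^{(m)}})=\cJ(\frA^\gamma)$, so
\begin{equation}\label{eq_pullback}
\cJ'\cdot\cO_Y(-jH)\subseteq\cJ(\frA^\gamma)\cdot\cO_Y.
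\end{equation}

We claim that $f^m\frQ\subseteq\cJ'$ over $\Spec\cO_w$. Let $V$ be a divisorial valuation with a
center on $Y\times_{T'}\Spec\cO_w$. Its restriction to $k(T)$ is a nonnegative multiple of $w$.
Thus $V(f)=V(\omega)\geq V(K_{T'/T})$, and $A_Y(V)\geq A(V)-V(\omega)$. By \eqref{eq_product} and
\eqref{eq_choice},
$$A_Y(V)+V(f^m\frQ)\geq\sum_i\bigl(A(v_i)+v_i(\frq)\bigr)\geq\gamma\, V(\frA).$$
The last inequality is strict unless all $v_i$ are trivial, and in that case
$V(\frA)=0<A_Y(V)$. This proves the claim.

The diagonal gives a morphism $\Spec\cO_u\to Y\times_{T'}\Spec\cO_w$. Pulling back
\eqref{eq_pullback} and the claim, we obtain
$$u(\frb_m)\leq m(B_j(u)+u(\frq))+j\cdot w(H).$$
Together with \eqref{eq_below}, this gives
$(1-\epsilon)u(\frc_\bullet)\leq B_j(u)+u(\frq)$ when $m\to\infty$. Since $\epsilon$ is
arbitrary, \eqref{eq_key} follows.

Finally, take $C\geq A(v)/\beta_v$ for all $v$ in the original set $S$. The first inequality in
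\eqref{eq_asymptotic} shows that $\cJ(\frc_\bullet^{m+C})\subseteq\frc_m$, and the second one
then gives $u(\frc_m)\leq(m+C)u(\frc_\bullet)$.
\end{proof}

\section{The number of valuations of a given type}\label{counting}

Fix a type $a=(a_1\leq\cdots\leq a_n)$. A \emph{block} is a maximal set of indices $i$ on which
$a_i$ is constant. Let $s_1,\ldots,s_r$ be the sizes of the blocks, listed by increasing value of
$a_i$. For an integer $p\geq 0$, put
$$N_p(a):=\frac{(n+p)!}{(s_1+p)!\,s_2!\cdots s_r!}.$$
Theorem~C is the case $p=0$ of the following statement.

\begin{theorem}\label{type_bound}
Let $x\in X$ be a closed point with $\frm_x^p\subseteq\frq\cO_{X,x}$. At most $N_p(a)$ divisorial
valuations of type $a$ compute $\lct^{\frq}(\fra_\bullet)$ and have a center containing $x$.
\end{theorem}

Let $S$ be a finite nonempty set of valuations of type $a$ that compute $\lambda$. After a common
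rescaling, we assume that they take integer values. Put $b_j=a_1+\cdots+a_j$. All centers have
the same dimension $d$, which is $s_1$ if $a_1=0$ and $0$ otherwise. Put $c=n-d$. When $d=0$, we
always assume that the valuations in $S$ have the same center $x$. We define graded sequences
$\frc^{(j)}_\bullet$, for $d<j\leq n$, as follows. If $j>s_1$, this is the sequence in
Theorem~\ref{key}. If $d=0$ and $j\leq s_1$, we put $\frc^{(j)}_m=\frm_x^m$. For the center $Z$
of a valuation in $S$, let
$$e_m(Z):=e(\frc_m^{(d+1)},\ldots,\frc_m^{(n)};\cO_{X,Z}).$$
This depends only on the valuations in $S$ with center $Z$. We bound these numbers from above
and from below.

\begin{proposition}\label{upper}
If all centers contain $x$, and $\frm_x^p\subseteq\frq\cO_{X,x}$, then there is $C$ such that for
all $m$
$$\sum_Ze_m(Z)\leq\frac{(n+p)!}{(s_1+p)!}\,(m+C)^c.$$
\end{proposition}

\begin{proof}
Take $C$ as in Theorem~\ref{key} for all $j>s_1$, and fix $m$. Put $\frb_j=\frc_m^{(j)}$. Put
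$\rho_j=(m+C)(j+p)$ for $j>s_1$, and $\rho_j=m$ for $d<j\leq s_1$. All $\frb_j$ have the same
zero locus $W$, of dimension $d$. Let $x_1,\ldots,x_n$ be a regular system of parameters at $x$,
let $h_1,\ldots,h_n$ be general linear combinations of them, and put
$R_j=\cO_{X,x}/(h_1,\ldots,h_j)$.

We claim that $\frm_x^{\rho_j}R_{j-1}$ lies in the integral closure of $\frb_jR_{j-1}$. This is
clear for $j\leq s_1$, so let $j>s_1$. Take a log resolution $Y\to\Spec\cO_{X,x}$ of
$\frm_x\frb_j$ that is an isomorphism off $W$, and consider the morphism
$\phi=(x_1:\cdots:x_n)\colon Y\to\PP^{n-1}$. It maps the strict transform $Y'$ of
$\Spec R_{j-1}$ to a general linear subspace of codimension $j-1$. Suppose that a prime divisor
$D$ with $\ord_D(\frb_j)>0$ meets $Y'$. Then it does so over $x$, so the image under $\phi$ of
the fiber of $D$ over $x$ has dimension at least $j-1$. If the center of $D$ were not $x$, this
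image would lie in the projectivized tangent cone of $W$, which has dimension $d-1<j-1$. Hence
$D$ lies over $x$ and $\dim\phi(D)\geq j-1$. Lemma~\ref{homogeneous}, applied to $j$ of the
$x_i$, gives $B_j(\ord_D)\leq j\ord_D(\frm_x)$. By Theorem~\ref{key} we get
$\ord_D(\frb_j)\leq\rho_j\ord_D(\frm_x)$. Thus $\frm_x^{\rho_j}\cO_Y\subseteq\frb_j\cO_Y$ near
$Y'$, and the claim follows.

The claim and \eqref{eq_min} give
\begin{align*}
e(\frb_j,\ldots,\frb_n;R_{j-1})&\leq\rho_j\cdot e(\frm_x,\frb_{j+1},\ldots,\frb_n;R_{j-1})\\
&\leq\rho_j\cdot e(\frb_{j+1},\ldots,\frb_n;R_j),
\end{align*}
where the last multiplicity is $1$ for $j=n$. So there are $g_j\in\frb_j\cO_{X,x}$, for $j>d$,
such that $R_d/(g)$ has length at most $\prod_j\rho_j$, where $g=(g_{d+1},\ldots,g_n)$. The ring
$\cO_{X,x}/(g)$ is Cohen--Macaulay of dimension $d$, so this length is its multiplicity with
respect to $(h_1,\ldots,h_d)$. By the associativity formula, the multiplicity is at least
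$\sum_Z{\rm length}\,\cO_{X,Z}/(g)$. By \eqref{eq_min}, this sum is at least $\sum_Ze_m(Z)$.
\end{proof}

The lower bound needs no assumption on $\frq$.

\begin{proposition}\label{lower}
If all valuations in $S$ have center $Z$, then for all $m$
$$e_m(Z)\geq\#S\cdot s_2!\cdots s_r!\cdot m^c.$$
\end{proposition}

We prepare the proof with two lemmas. Choose \'etale coordinates $x_1,\ldots,x_n$ near the
generic point of $Z$, vanishing at $Z$ if $d=0$. After a general linear change we have
$v(dx_1\wedge\cdots\wedge dx_j)=b_j$ for all $j$ and all $v\in S$.

Fix $v\in S$, and extend it to $k(X)(t)$ by
$\widetilde v(\sum g_it^i)=\min_i(v(g_i)+i)$. This valuation is divisorial, with uniformizer $t$,
and its residue field $\kappa$ has transcendence degree $n$. Adding $t$ to a logarithmic basis
for $v$ gives one for $\widetilde v$. If $\omega$ is a $j$-form on $X$, regular at the generic
point of $Z$, let $[\omega]\in\Omega^j_\kappa$ be the residue of
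$\dlog t\wedge t^{-b_j}\omega$. Equivalently, $[\omega]$ is the reduction of $t^{-b_j}\omega$
modulo $t$, after setting $dt=0$. It is nonzero exactly when $v(\omega)=b_j$.

We call $J\subseteq\{1,\ldots,n\}$ \emph{admissible} if it consists of the first few blocks
(possibly none) and a subset of the next one. We write $dx_J=\bigwedge_{i\in J}dx_i$.

\begin{lemma}\label{leading}
There is a transcendence basis $z_1,\ldots,z_n$ of $\kappa$ over $k$ such that $[dx_J]=dz_J$ for
all admissible $J$. For $i\leq s_1$, the element $z_i$ is the residue of $x_i/t^{a_1}$.
\end{lemma}

\begin{proof}
We proceed block by block. Suppose that $z_1,\ldots,z_l$ have been found, with
$\theta:=dz_1\wedge\cdots\wedge dz_l=[dx_1\wedge\cdots\wedge dx_l]\neq 0$. Suppose that the next
block is $\{l+1,\ldots,l+s\}$, and put $\alpha=a_{l+1}$. The restriction of $\widetilde v$ to
$k(x_1,\ldots,x_l,t)$ has uniformizer $t$, and its residue field $\kappa'$ has transcendence
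degree $l$. In characteristic zero we can choose coefficient fields containing $k$ so that the
completed valuation rings are $\kappa'[[t]]\subseteq\kappa[[t]]$. Expand
$x_i=\sum_hx_{i,h}t^h$. After setting $dt=0$, differentials are computed coefficient by
coefficient. As $\Omega^l_{\kappa'}$ is one-dimensional,
$$dx_1\wedge\cdots\wedge dx_l=t^{b_l}g\,\theta\quad\text{with } g\in 1+t\kappa'[[t]].$$
The product of this form with any $dx_i$ has order at least $b_{l+1}=b_l+\alpha$. Hence
$\theta\wedge dx_{i,h}=0$ for $h<\alpha$. Put $z_i=x_{i,\alpha}$ for $l<i\leq l+s$. Then
$[dx_J]=dz_J$ whenever $\{1,\ldots,l\}\subseteq J\subseteq\{1,\ldots,l+s\}$. For the largest
such $J$ this form is nonzero, by the choice of the coordinates, so the induction continues. At
the end $dz_1\wedge\cdots\wedge dz_n\neq 0$, so the $z_i$ are algebraically independent. The last
assertion holds because $v(x_i)\geq a_1$.
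\end{proof}

\begin{lemma}\label{slope}
Suppose that $\widetilde v=\ord_F$ for a regular divisor $F$ on a regular model $Y$ of
$k(X)(t)$. Let $D$ be a prime divisor on $F$, and let $\nu=\ord_D$. There are divisorial
valuations $u_\epsilon$ with center $D$ on $Y$, for $\epsilon\in\QQ_{>0}$, with the following
properties.
\begin{enumerate}
\item[(i)] If $g$ is a unit of $\cO_{\widetilde v}$ with residue $\overline g$, then
$u_\epsilon(g)=\epsilon\,\nu(\overline g)$ for small $\epsilon$.
\item[(ii)] If $J$ is admissible with $j$ elements, then
$u_\epsilon(dx_J)\leq b_ju_\epsilon(t)+\epsilon\,\nu(dz_J)$ for small $\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0,y_1$ be regular parameters of $\cO_{Y,D}$, with $y_0$ defining $F$, and let
$u_\epsilon$ be the monomial valuation with weights $(1,\epsilon)$. The element $g$ is a quotient
of two elements of the form $({\rm unit})\cdot y_1^e+y_0g'$ in $\cO_{Y,D}$, which gives (i).

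Let $y_2,\ldots,y_n$ lift a transcendence basis of $k(D)$ over $k$. Then $y_0,\ldots,y_n$ is a
logarithmic basis both for $\widetilde v$ and for $u_\epsilon$, and
$\overline y_1,\ldots,\overline y_n$ is one for $\nu$. Expand
$\Theta=\dlog t\wedge t^{-b_j}dx_J$ in terms of the $\dlog y_i$. The coefficients of its residue
$dz_J$ are the reductions of the coefficients of those terms that involve $\dlog y_0$. So some
coefficient $g$ of $\Theta$ is a unit of $\cO_{\widetilde v}$ with $\nu(\overline g)=\nu(dz_J)$.
Now (ii) follows from (i) and
$u_\epsilon(t^{-b_j}dx_J)\leq u_\epsilon(\Theta)\leq u_\epsilon(g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $R=\cO_{X,Z}$, and let $\widetilde R$ be as in \eqref{eq_Rees}. Each $\widetilde v$ is
centered at the closed point of $\Spec\widetilde R$.

\emph{Step 1: ideals in $\widetilde R$.} For $j>s_1$, put
$$\frC^{(j)}_m=\{g\in\widetilde R\mid\widetilde v(g)\geq m(b_j+v(\frq))\ \text{for all}\ v\in S\}.$$
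This ideal has finite colength, and it contains $t^{mb_j}\frq^m$ and $\frc^{(j)}_m$. Choose a
regular $Y_0$, the blow-up of an ideal of finite colength in $\widetilde R$, on which all
$\widetilde v$ are given by divisors. Let $\cJ_{j,m}$ be the asymptotic multiplier ideal on
$Y_0$, with exponent $m$, of the sequence $\frC^{(j)}_\bullet\cO_{Y_0}$. By
\eqref{eq_asymptotic}, every divisorial $u$ over $Y_0$ satisfies
\begin{equation}\label{eq_J1}
u(\cJ_{j,m})\leq m(b_ju(t)+u(\frq)).
\end{equation}
Equality holds for $u=\widetilde v$, again by \eqref{eq_asymptotic}, because
$A_{Y_0}(\widetilde v)=1$ and both sides are integers. If $u$ is centered over the closed point,
then \eqref{eq_asymptotic} and Theorem~\ref{key}, applied to the restriction of $u$ to $k(X)$,
also give
\begin{equation}\label{eq_J2}
u(\cJ_{j,m})\leq m(u(dx_J)+u(\frq))\quad\text{whenever }\#J=j.
\end{equation}

By Lemma~\ref{generation}, there is a nonzero effective divisor $G$, supported on the closed
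fiber of $Y_0$, such that $\cO_{Y_0}(-G)$ and all $\cJ_{j,m}(-G)$ are globally generated. Put
$\frD_{j,m}=H^0(Y_0,\cJ_{j,m}(-G))\subseteq\widetilde R$. If $d=0$ and $j\leq s_1$, put instead
$\frD_{j,m}=(\frm_R,t^{a_1})^m$. We will show that for all $m$
\begin{equation}\label{eq_goal}
e(\frD_{d+1,m},\ldots,\frD_{n,m};\widetilde R/(t))\geq\#S\cdot s_2!\cdots s_r!\cdot m^c.
\end{equation}
This is enough. Indeed, take $N$ with $\frm_R^N\cO_{Y_0}\subseteq\cO_{Y_0}(-G)$. Then
$\frD_{j,m\ell}$ contains $(\frc_m^{(j)})^{\ell+N}$, so the proposition follows from
\eqref{eq_goal} for $m\ell$ by letting $\ell\to\infty$.

\emph{Step 2: divisors on a resolution.} Fix $m$ and a sufficiently high resolution $Y\to Y_0$,
on which $\frq\cO_Y$ and all $L_j=\frD_{j,m}\cO_Y$ are invertible. Fix $v\in S$, and let
$F\subseteq Y$ be the divisor with $\ord_F=\widetilde v$. We may assume that $F$ is regular. It
is projective of dimension $c$ over $k(Z)$, and $\ord_F(t)=1$. By \eqref{eq_Rees}, we only need
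to prove that on $F$ we have
\begin{equation}\label{eq_local}
(L_{d+1}\cdots L_n)\geq s_2!\cdots s_r!\cdot m^c.
\end{equation}

Take $z_1,\ldots,z_n$ as in Lemma~\ref{leading}. Note that $z_1,\ldots,z_d$ is a transcendence
basis of $k(Z)$. For each block $\{l+1,\ldots,l+s\}$ with $l\geq d$, we may assume that
$$(1:z_{l+1}:\cdots:z_{l+s})\colon F\to\PP^s_{k(Z)}$$
is a morphism. For $j$ in this block, let $H_j$ be the pull-back of the hyperplane at infinity.
The product of these morphisms is generically finite and surjective, so
\begin{equation}\label{eq_degree}
(H_{d+1}\cdots H_n)\geq 1.
\end{equation}

Define divisors $\Delta_j$ on $Y$ by the equalities of fractional ideals
$$\cJ_{j,m}\cO_Y=t^{mb_j}\frq^m\cO_Y(\Delta_j)\ \ (j>s_1),\qquad
L_j=t^{ma_1}\cO_Y(\Delta_j)\ \ (d<j\leq s_1).$$
Each $\Delta_j$ is effective and does not contain $F$. For $j>s_1$ this is \eqref{eq_J1} and its
equality case, and for $j\leq s_1$ it follows from $v(\frm_R)=a_1$. In both cases
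$L_j(-\Delta_j)$ is globally generated.

\emph{Step 3: replacing $L_j$ by $H_j$.} If $j$ is the $i$-th element of a block other than the
first, put $i_j=i$. If $d<j\leq s_1$, put $i_j=1$. We claim that for $d<j\leq n$
\begin{equation}\label{eq_step}
(H_{d+1}\cdots H_{j-1}\cdot L_j\cdots L_n)\geq m\,i_j\,(H_{d+1}\cdots H_j\cdot L_{j+1}\cdots L_n).
\end{equation}
Since $\prod_ji_j=s_2!\cdots s_r!$, these inequalities and \eqref{eq_degree} imply
\eqref{eq_local}.

All the $H_j$, $L_j$ and $L_j(-\Delta_j)$ are nef on $F$, and $\Delta_j|_F$ is effective. So
\eqref{eq_step} follows if we show that
\begin{equation}\label{eq_coefficient}
\ord_D(\Delta_j|_F)\geq m\,i_j\ord_D(H_j)
\end{equation}
for every component $D$ of $H_j$ such that
\begin{equation}\label{eq_nonzero}
(H_{d+1}\cdots H_{j-1}\cdot D\cdot L_{j+1}\cdots L_n)\neq 0.
\end{equation}
If $j\leq s_1$, then $z_1^m,\ldots,z_{s_1}^m$ are sections of $\cO_F(\Delta_j)$ by the last
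assertion of Lemma~\ref{leading}, and \eqref{eq_coefficient} is clear.

Suppose that $j=l+i$ lies in a later block $\{l+1,\ldots,l+s\}$. Put $\nu=\ord_D$ and
$e=\ord_D(H_j)$. Let $\Pi$ be the product of the projective spaces attached to the blocks in
$\{d+1,\ldots,l\}$. By \eqref{eq_nonzero}, the divisor $D$ dominates $\Pi$, and its image in
$\Pi\times\PP^s$ has dimension at least $\dim\Pi+i-1$. This image lies over the hyperplane at
infinity. Therefore $z_1,\ldots,z_l$ and some $i$ of the functions $z_{l+1},\ldots,z_{l+s}$, all
of value $-e$, satisfy the hypothesis of Lemma~\ref{homogeneous}. We obtain an admissible $J$
with $j$ elements and $\nu(dz_J)=-ie$. For small $\epsilon$, Lemma~\ref{slope} and
\eqref{eq_J2} now give
\begin{align*}
\epsilon\ord_D(\Delta_j|_F)=u_\epsilon(\Delta_j)
&=m(b_ju_\epsilon(t)+u_\epsilon(\frq))-u_\epsilon(\cJ_{j,m})\\
&\geq m(b_ju_\epsilon(t)-u_\epsilon(dx_J))\geq\epsilon\, mie.
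\end{align*}
This is \eqref{eq_coefficient}, and the proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{type_bound}]
Let $S$ be a finite nonempty set of valuations as in the statement. Adding the bounds of
Proposition~\ref{lower} over the centers, and using Proposition~\ref{upper}, we get
$$\#S\cdot s_2!\cdots s_r!\cdot m^c\leq\frac{(n+p)!}{(s_1+p)!}\,(m+C)^c.$$
Letting $m\to\infty$ gives $\#S\leq N_p(a)$.
\end{proof}

\begin{example}\label{ex_sharp}
For given $n$ and $p$, one graded sequence attains the bound for all types at once. The case
$n=1$ is trivial, so let $n\geq 2$. On $\AAA^n$ take $\frq=\frm_0^p$ and $\fra_m=(f^m)$, where
$f$ is a product of $n+p$ general linear forms. The blow-up of the origin is a log resolution,
and every component $E$ of the total transform of $(f=0)$ satisfies
$A(\ord_E)+\ord_E(\frq)=\ord_E(f)$. So all monomial valuations of this simple normal crossing
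divisor compute $\lct^{\frq}(\fra_\bullet)=1$. Each of them is monomial in $n$ of the linear
forms. Their values on the $n+p$ forms give all nonzero vectors in $\QQ_{\geq 0}^{n+p}$ whose
minimum occurs at least $p+1$ times, and the type is obtained by deleting $p$ minimal entries.
Exactly $N_p(a)$ of these vectors give the type $a$.
\end{example}

\section{The main result}\label{the_main_result}

Let $P_{n,p}(M)$ be the sum of the $N_p(a)$ over all primitive integer vectors
$a=(0\leq a_1\leq\cdots\leq a_n)$ with $a_1+\cdots+a_n\leq M$. Thus $P_{n,0}(M)=P_n(M)$. The
following theorem contains both Theorem~A and \cite[Theorem~4.1]{JM1}.

\begin{theorem}\label{main}
Suppose that $\lambda=\lct^{\frq}(\fra_\bullet)<\infty$, and let $\mathcal{E}_M$ be the set of
divisors over $X$ that compute $\lambda$ and have log discrepancy at most $M$. Let $I$ be an
infinite set of indices with $\fra_m\neq(0)$. For $m\in I$, let $E_m$ be any divisor over $X$
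with $A(\ord_{E_m})\leq M$, and put
$$\delta_m=A(\ord_{E_m})+\ord_{E_m}(\frq)-\frac{\lambda}{m}\ord_{E_m}(\fra_m).$$
\begin{enumerate}
\item[(i)] If $\limsup_m\delta_m<1$, then the set $\{E_m\mid m\in I\}$ is finite.
\item[(ii)] If $\limsup_m\delta_m\leq 0$, then $E_m\in\mathcal{E}_M$ for all large $m\in I$. This
applies when each $E_m$ computes $\lct^{\frq}(\fra_m)$.
\item[(iii)] If $x$ is a closed point with $\frm_x^p\subseteq\frq\cO_{X,x}$, then at most
$P_{n,p}(M)$ elements of $\mathcal{E}_M$ have a center containing $x$. This bound is attained for
all $n$, $p$ and $M$.
\item[(iv)] If $Z\subset X$ is a subvariety of codimension $c$, then at most
$\binom{M}{c}M^c(1+\ord_Z(\frq))^c$ elements of $\mathcal{E}_M$ have center $Z$.
\end{enumerate}
\end{theorem}

For (i) we follow the Noetherian argument of \cite{JM1}, but we run it in the arc space of $X$.
For an irreducible closed cylinder $\cC$ in this space and a nonzero ideal $\frb$, let
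$\ord_{\cC}(\frb)<\infty$ be the least order of $\frb$ along an arc in $\cC$. We use two
consequences of the change of variable formula and of the description of contact loci in
\cite[\S\S 1--2]{ELM}. First, let $E$ be a divisor over $X$. The closure of the image of the arcs
transverse to $E$ on a resolution is an irreducible cylinder $\cC(E)$ of codimension
$A(\ord_E)$. It is pulled back from the jet scheme of level $2A(\ord_E)$, and
$\ord_{\cC(E)}=\ord_E$. Second, every $\cC$ satisfies
\begin{equation}\label{eq_cylinder}
\lct^{\frq}(\frb)\cdot\ord_{\cC}(\frb)\leq\codim\cC+\ord_{\cC}(\frq)
\end{equation}
for $\frb\neq\cO_X$. Indeed, lift the generic arc of $\cC$ to a log resolution of $\frb\frq$, and
let $\nu_i$ be its contact orders with the divisors $D_i$ of the resolution. Then
$\codim\cC\geq\sum\nu_iA(\ord_{D_i})$, while $\ord_{\cC}=\sum\nu_i\ord_{D_i}$ on $\frb$ and
$\frq$.

\begin{proof}[Proof of Theorem~\ref{main}]
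Suppose that (i) fails. After shrinking $I$, we may assume that the $E_m$ are distinct. The
cylinders $\cC(E_m)$ all come from the jet scheme of level $2M$, which is Noetherian. So we may
also assume that the closure $\cC$ of their union does not get smaller when $I$ is replaced by an
infinite subset. Then $\cC$ is irreducible, and a proper closed subset of $\cC$ contains only
finitely many $\cC(E_m)$. At most one $\cC(E_m)$ equals $\cC$. Hence, given a nonzero ideal
$\frb$, all large $m\in I$ satisfy
\begin{equation}\label{eq_limit}
\ord_{E_m}(\frb)=\ord_{\cC}(\frb)\quad\text{and}\quad A(\ord_{E_m})\geq\codim\cC+1.
\end{equation}

Fix $\ell$ with $\fra_\ell\neq(0)$. For $m\in I$, let $m'$ be the least element of $I$ congruent
to $m$ modulo $\ell$. There are finitely many $m'$, and
$\fra_{m'}\cdot\fra_\ell^{(m-m')/\ell}\subseteq\fra_m$. By \eqref{eq_limit},
$$\tau:=\limsup_m\frac{\ord_{E_m}(\fra_m)}{m}\leq\frac{\ord_{\cC}(\fra_\ell)}{\ell}.$$
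Multiply by $\ell\cdot\lct^{\frq}(\fra_\ell)$, use \eqref{eq_cylinder}, and take the supremum
over $\ell$. This gives $\lambda\tau\leq\codim\cC+\ord_{\cC}(\frq)$. By \eqref{eq_limit} for
$\frb=\frq$, we conclude that $\liminf_m\delta_m\geq 1$, a contradiction.

In (ii) the set of the $E_m$ is finite by (i). So for large $m$, the divisor $E=E_m$ occurs for
infinitely many indices. Along these indices $\delta_m$ tends to
$A(\ord_E)+\ord_E(\frq)-\lambda\ord_E(\fra_\bullet)$. This number is nonnegative by
\eqref{eq_lct}, hence it is zero, and $E\in\mathcal{E}_M$. If $E_m$ computes
$\lct^{\frq}(\fra_m)$, then $\delta_m\leq 0$ because $\lambda/m\geq\lct^{\frq}(\fra_m)$.

For (iii), note that the type of $\ord_E$ is an integer vector with sum $A(\ord_E)$. Dividing
$\ord_E$ by the greatest common divisor of the entries, we attach to each $E\in\mathcal{E}_M$ a
valuation that computes $\lambda$ and has primitive type with sum at most $M$. Distinct divisors
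give distinct valuations, so the bound follows from Theorem~\ref{type_bound}. It is attained in
Example~\ref{ex_sharp}, since a monomial valuation with primitive integer weights is of the form
$\ord_E$.

For (iv), at most $\binom{M}{c}$ types can occur. Let $S$ be a finite set of valuations $\ord_E$
of one type, with $E\in\mathcal{E}_M$ centered at $Z$. For $v\in S$ we have $B_j(v)\leq M$, and
$v(\frq)\leq M\ord_Z(\frq)$ by the Izumi estimate $v\leq A(v)\ord_Z$
\cite[Proposition~2.3]{JM1}. So each $\frc_1^{(j)}\cO_{X,Z}$ contains the power with exponent
$M(1+\ord_Z(\frq))$ of the maximal ideal. Proposition~\ref{lower} with $m=1$ gives
$\#S\leq M^c(1+\ord_Z(\frq))^c$.
\end{proof}

\begin{proof}[Proof of Corollary~B]
By Theorem~\ref{main}(ii), it is enough to count the divisors that compute
$\lambda=\lct(\fra_\bullet)$. On $\AAA^{n+1}$, let $\widehat{\fra}_m$ be the ideal generated by
$H^0(\PP^n,\fra_m\otimes\cO(\ell m))$, and let $\frq=\frm_0^p$ with $p=\mu-n-1$. The blow-up $Y$
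of the origin is a line bundle over $\PP^n$. If $G$ is its zero section, then
$\widehat{\fra}_m\cO_Y=\fra_m\cO_Y(-\ell mG)$. Let $u$ be a divisorial valuation over
$\AAA^{n+1}$, with restriction $u'$ to $\PP^n$. We have $A_Y(u)\geq A(u')+u(G)$, so
$$A(u)+u(\frq)\geq A(u')+\mu\, u(G)\geq\lambda\bigl(u'(\fra_\bullet)+\ell\, u(G)\bigr)
=\lambda\, u(\widehat{\fra}_\bullet).$$
Equality holds for the cone over a valuation that computes $\lambda$. Hence such a cone computes
$\lct^{\frq}(\widehat{\fra}_\bullet)$, and its center contains the origin. The cone over a
valuation of type $a$ has type $(0,a)$. Now $N_p(0,a)$ is the number of rearrangements of the
vector $(0,\ldots,0,a)$ of length $\mu$, and we conclude as in the proof of
Theorem~\ref{main}(iii). For $\mu$ general hyperplanes we have $\ell=\mu$ and $\lambda=1$, and
the monomial valuations of their union attain the bound.
\end{proof}

We end with examples showing that the restrictions in these statements are necessary.

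\begin{example}
The constant $1$ in Theorem~\ref{main}(i) is optimal. On $\AAA^2$ take $\frq=\cO_X$ and
$\fra_m=(x^m)$, and let the $E_m$ be the exceptional divisors over distinct points of the line
$(x=0)$. Then $A(\ord_{E_m})=2$ and $\delta_m=1$ for all $m$.
\end{example}

\begin{example}\label{ex_restrictions}
The powers of the ideal of $N$ points show that Theorem~A needs the condition $x\in c_X(E_m)$. To
see that it needs $m\geq m_0$, let $\frm=(x,y)$ on $\AAA^2$. Put $\fra_m=(0)$ for $m<N$, put
$\fra_m=(y-mx,x^2)$ for $N\leq m<2N$, and put $\fra_m=\frm^{\lceil m/2N\rceil}$ for $m\geq 2N$.
Every $\fra_m$ lies in $\frm^{\lceil m/2N\rceil}$, so this is a graded sequence with finite log
canonical threshold. For $N\leq m<2N$, the thresholds $\lct(\fra_m)$ are computed by $N$ distinct
divisors of log discrepancy $3$, all centered at the origin.
\end{example}

\begin{example}
For arbitrary $\frq$, no bound as in Theorem~\ref{main}(iii) can be independent of
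$\fra_\bullet$. On $\AAA^3$ take $\frq=(z)$ and the powers of $\fra=(f,g)$, where $f=z-x^N$ and
$g=\prod_{i=1}^N(y-ix)$. Let $u$ be divisorial, and put $\omega=dx\wedge dy$. Then
$A(u)\geq u(\omega)+u(f)$. At most one factor of $g$ has value larger than $u(x)$, and every
factor has value at most $u(\omega)$. Hence $u(g)\leq u(\omega)+Nu(x)$. As
$u(z)\geq\min\{u(f),Nu(x)\}$, we get
$$A(u)+u(\frq)\geq u(f)+\min\{u(f),u(g)\}\geq 2u(\fra).$$
Equality holds for the blow-up of each of the $N$ curves $f=y-ix=0$. So $\lct^{\frq}(\fra)=2$ is
computed by $N$ divisors of log discrepancy $2$ whose centers pass through the origin.
\end{example}

\end{document}
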